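# Strong factorization of semi-free toric 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Oda's strong factorization conjecture for pairs of nonsingular projective toric 4-folds on which a common one-parameter subgroup acts semi-freely. Both 4-folds are first blown up to families of nodal curves over the same 3-fold. These families are then made equal by a descent in which the direction of projection changes at every step. The conjecture for arbitrary toric 4-folds is not settled here.

## 1. Introduction

Let $\phi:X_1\dashrightarrow X_2$ be a birational map of nonsingular projective varieties. A *strong factorization* of $\phi$ is a diagram
$$X_1\longleftarrow Z\longrightarrow X_2$$
which induces $\phi$, and in which both arrows are products of blow ups of nonsingular subvarieties. Hironaka asked whether one always exists in characteristic zero. A factorization with blow ups and blow downs in arbitrary order does exist [AKMW].

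The standard approach has two steps [AKMW, Section 6]. The first is toroidalization. Cutkosky proved it for morphisms from 3-folds to surfaces (see [C2] for the simplified proof) and for morphisms of 3-folds [C1]. The second is Oda's conjecture [O], which says that a toric birational map has a strong factorization with invariant centers.

Weak factorization of toric maps is due to Morelli [M] and Włodarczyk [W]. Morelli also proposed an algorithm for strong factorization, but its termination was not established [AMR], [DK]. Karu proved Oda's conjecture along a valuation [K], and Adiprasito and Pak proved the version with weighted blow ups [AP]. Recently Tschinkel and Zhang proved the conjecture in dimension 3 [TZ]. They mention work in progress of Adiprasito in higher dimensions, which we have not seen.

The proof in [TZ] fixes a lattice vector $v$, the anchor, and is an induction on the largest absolute value of a coordinate of $v$ in a cone. The induction starts with the case in which all coordinates are $0$ or $\pm1$. This means that the one-parameter subgroup $v$ acts *semi-freely*: it acts freely outside its fixed locus. We prove this case in dimension 4.

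**Theorem.** *Let $X_1,X_2$ be nonsingular projective toric 4-folds with the same torus, over any field. If a nontrivial one-parameter subgroup acts semi-freely on both, then the identity of the torus has a strong factorization with invariant centers.*

The semi-free case in dimension $n+1$ contains the whole projective conjecture in dimension $n$, by taking products with $\mathbb P^1$. We have not been able to carry out the inductive step of [TZ] in dimension 4, so our result falls short of the full conjecture for 4-folds.

The proof has three parts. In Section 3 we give a rule under which Morelli's algorithm terminates in dimension 3. In Section 4 this is lifted to dimension 4, which turns a semi-free 4-fold into a family of nodal curves. Such a family is described by a word in the vertices of a 3-dimensional fan. In Section 5 we define a distance between two words and lower it to 1. Words at distance 1 are treated in Section 6, using new anchors. The main theorems are stated and proven in Section 7.

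Several ideas are borrowed. Layers and stacks are Morelli's circuits and collapsible cobordisms, and square (I) below is the commutation rule of [DK]. Comparison with a cone over an anchor comes from [AP]. In Section 3, the use of levels of planes, of a convex hull of normals, and of a bound on the changes of a triangle on a fixed edge is parallel to [TZ].

The main definitions are: merge, at the start of Section 2; tower and stack, Definition 4.1; substitution, before Lemma 4.4; distance, Definition 5.1.

## 2. Histories and gluing

All fans are finite and nonsingular. We identify a cone with its set of primitive generators, called its *vertices*. Cones with two or three vertices are *edges* and *triangles*. We write $u_\tau$ for the sum of the vertices of $\tau$, and $*$ for the join. For a vertex $u$, the function $y_u$ is linear on cones, is 1 at $u$, and is 0 at all other vertices.

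The *blow up* $\Sigma_\tau$ is the star subdivision of $\Sigma$ at $u_\tau$. It is trivial if $\tau$ is a vertex, and is called a *bisection* if $\tau$ is an edge. A *history* $T$ is a finite sequence of blow ups, and $\Sigma T$ is its result. Two fans *merge* if they have histories with the same result.

A history of a fan induces a history of every subfan. Conversely, a history of a subfan can be carried out on the whole fan. If $\Sigma=\Sigma'\cup\Sigma''$, and histories of $\Sigma'$ and $\Sigma''$ induce the same history of $\Sigma'\cap\Sigma''$, then they can be interleaved to a history of $\Sigma$ which induces both. We call this *amalgamation*.

**Theorem 2.1** ([TZ, Theorem 2]). *Two nonsingular fans in a lattice of rank 3 with the same support merge.*

**Lemma 2.2.** *Suppose that $|\Sigma|=|\Sigma'|=A\cup A'$, where $A$ and $A'$ are supports of subfans of both fans. If the fans are equal on $A$, and their restrictions to $A'$ merge, then they merge.*

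*Proof.* In both fans, blow up all cones in $A$ which are not in $A'$, in order of decreasing dimension. Nothing changes on $A'$, and now every cone in $A$ meets $A'$ in a single face. Carry out the two histories which make the fans equal on $A'$. A cone in $A$ becomes the join of the subdivision of that face with the opposite face. This is the same in both fans. ∎

Let $F\subset A$ be supports of subfans of both $\Sigma$ and $\Sigma'$. We say that the fans *merge on $A$ after any input on $F$* if any histories of $\Sigma|F$ and $\Sigma'|F$ are induced by histories of $\Sigma|A$ and $\Sigma'|A$ whose results merge.

**Lemma 2.3.** *Suppose that $|\Sigma|=|\Sigma'|=A_0\cup\dots\cup A_r$, and that the two fans have a common subfan with support $A_0$. Suppose that for each $j\ge1$ they merge on $A_j$ after any input on some $F_j\supset A_j\cap(A_0\cup\dots\cup A_{j-1})$. Then they merge.*

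*Proof.* By induction there are histories which make the restrictions to $A_0\cup\dots\cup A_{r-1}$ equal. They induce histories on the intersection with $A_r$. Carry these out on $F_r$, extend them to $A_r$ by the hypothesis, and amalgamate. Now apply Lemma 2.2. ∎

## 3. Reversing in dimension 3

Let $Y$ be a fan of pure dimension 3, with two histories $T$ and $R$. They form a zigzag of fans, which descends from $YT$ to $Y$ and then ascends to $YR$. We discard trivial blow ups among the descending steps, but keep them among the ascending steps.

Suppose that a zigzag descends from $Z_\rho$ to $Z$ and then ascends to $Z_\tau$. A *square* replaces these two steps by a history $\tau/\rho$ of $Z_\rho$ and a history $\rho/\tau$ of $Z_\tau$ with the same result. We use the following squares. In each, $\rho/\tau$ is defined symmetrically.

- **(0)** If $\tau$ and $\rho$ have no common vertex, or lie in no common cone, then $\tau/\rho=(\tau)$.
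- **(I)** If $\tau=\{a,b\}$ and $\rho=\{a,c\}$ are two sides of a triangle, then $\tau/\rho=(\{a,b\},\{a+c,b\})$.
- **(II)** If $\tau$ and $\rho$ have a common vertex and lie in a common cone, then $\tau/\rho=(\{u_\rho\}\cup(\tau\setminus\rho),\ \tau)$. The second center is omitted if $\rho\subset\tau$.

There is a choice only for two different sides of a triangle. Such a square is called a *crossing*. If the process terminates, we obtain histories $R/T$ and $T/R$ with $YT(R/T)=YR(T/R)$.

**Proposition 3.1.** *The choices at crossings can be made so that the process terminates.*

*Proof.* We make the choices separately in each triangle $\Delta_0$ of $Y$. Fix a lattice vector $s$ in its span with $\pm s\notin\Delta_0$. In every triangle inside $\Delta_0$, the vector $s$ then has a positive and a negative coordinate. The *level* of a plane with primitive equation $g$ is $|g(s)|$. Enumerate the rational planes. Call a plane *marked* if it is spanned by an edge in $\Delta_0$ of a fan which has appeared so far.

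Consider a crossing in $\Delta=\{a,b,c\}$, with $\tau=\{a,b\}$ and $\rho=\{a,c\}$. Let $x_a,x_b,x_c$ be the dual basis. The two bisections cut $\Delta$ along
$$p=x_a-x_b,\qquad q=x_a-x_c .$$
The square marks at most one new plane, which is
$$g_I=x_a-x_b-x_c\qquad\text{or}\qquad g_{II}=x_b-x_c .$$
Squares which are not crossings mark no new planes.

Among the marked planes meeting the interior of $\Delta$, *select* the first one of largest level. Let $m$ be its primitive equation and $k$ its level. Then $k\ge|p(s)|$ and $k\ge|q(s)|$. Call a choice *admissible* if its form $g$ has level less than $k$, or lies in the convex hull of $\pm p,\pm q,\pm m$.

An admissible choice exists. If $p(s)q(s)>0$, then $g_{II}=q-p$ has level less than $k$. Otherwise, say $p(s)\ge0\ge q(s)$. Then $x_b(s)\le x_a(s)\le x_c(s)$, so $x_b(s)<0<x_c(s)$. Since $g_I=p-x_c=q-x_b$, we get $q(s)<g_I(s)<p(s)$.

*The rule.* Let $\alpha,\beta,\gamma$ be the values of $m$ at $a,b,c$. After changing the sign of $m$ and interchanging $b$ and $c$ if necessary, one of the following holds.

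1. $\alpha=0$ and $\beta>0>\gamma$. Choose (II).
2. $\alpha>0>\beta$ and $\gamma\ge0$. Make any admissible choice.
3. $\alpha<0<\gamma\le\beta$ and $\alpha+\gamma\ge0$. Choose (I).
4. $\alpha<0<\gamma\le\beta$ and $\alpha+\gamma<0$. Choose (I) if it is admissible, and (II) otherwise.

These choices are admissible. In case 1 we may assume $p(s)q(s)\le0$, so that $x_b(s)x_c(s)<0$. Then $k=\beta|x_b(s)|+|\gamma x_c(s)|\ge|g_{II}(s)|$, with equality only if $m=g_{II}$. In case 3 we use
$$(\alpha+\beta+\gamma)g_I=(\alpha+\gamma)p+(\alpha+\beta)q-m,$$
together with $(\alpha+\gamma)+(\alpha+\beta)+1\le\alpha+\beta+\gamma$.

We also note:

> (3.1) If (II) is chosen in case 4, then $s$ is in the span of neither $\{a,b\}$ nor $\{a,c\}$.

Indeed, suppose $x_c(s)=0$. Then $x_a(s)x_b(s)<0$. Since $|\alpha|\ge2$, we have $k=|\alpha x_a(s)|+\beta|x_b(s)|>|g_I(s)|$, so (I) is admissible. The case $x_b(s)=0$ is the same.

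*Reduction to one plane.* Suppose that the process is infinite. No square increases the number of centers which are triangles. A square in which a triangle meets itself or one of its sides lowers that number, so there are finitely many such squares. We work after the last of them.

Apart from crossings, a square now either cancels a descending step, or moves it unchanged past an ascending step. Such squares alone cannot continue forever. Hence some $\Delta_0$ contains infinitely many crossings.

By admissibility, the levels of marked planes are bounded. Let $k$ be the largest level selected infinitely often. From some time on, each newly marked plane of level $k$ has its equation in the convex hull of the equations, with both signs, of the earlier marked planes of level $k$. Thus only finitely many planes of level $k$ are ever marked. Let $m=0$ be the first of them which is selected infinitely often. From some time on, it is selected at every crossing whose triangle it cuts.

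*Counting halves.* The *halves* of a bisection are the new triangles which it creates. We count the halves in $\Delta_0$ of all bisections in the zigzag, with multiplicity. The *width* of a triangle is $\max m-\min m$ over its vertices if $m$ takes both signs there, and is 0 otherwise. Only crossings add halves. A crossing removes the four halves
$$E_1=\{a,a+b,c\},\quad E_2=\{a+b,b,c\},\quad F_1=\{a,b,a+c\},\quad F_2=\{a+c,b,c\}.$$
Call their largest width $w$ the width of the crossing. Put $z=a+b+c$. The added halves are as follows.

- Both (I) and (II) add $\{a+b,b,z\}$, $\{a+c,c,z\}$ and $\{b,c,z\}$, twice each.
- (I) also adds $\{a,a+b,a+c\}$ and $\{a+b,a+c,z\}$ twice each, and $\{a+b,b,a+c\}$ and $\{a+b,c,a+c\}$ once each.
- (II) also adds $\{a,a+b,z\}$ and $\{a,a+c,z\}$ twice each, and $\{a,b,z\}$ and $\{a,c,z\}$ once each.

In all four cases, no added half has width larger than $w$. Those of width exactly $w$ are listed in the table.

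| Case | Removed | Added |
|---|---|---|
| 1 | all four | $\{b,c,z\}$, twice |
| 2 | $F_1,F_2$ | at most one |
| 3, or 4 with (I) | at least one | none |
| 4 with (II) | $F_1$, and $E_1$ if $\beta=\gamma$ | $\{a,b,z\}$, and $\{a,c,z\}$ if $\beta=\gamma$ |

Let $w>0$ be the largest width of infinitely many crossings. The number of halves of width $w$ is eventually nonincreasing, and hence eventually constant. After that, only the last row occurs with width $w$. It replaces a half by a strictly smaller triangle with the same unique widest edge.

We obtain an infinite strictly decreasing sequence of triangles $\{a,b,c+i_na+j_nb\}$ on one edge. By (3.1), $x_c(s)\ne0$. Their sides have equations $x_a-i_nx_c$ and $x_b-j_nx_c$, and $i_n+j_n\to\infty$. This contradicts the bound on levels. ∎

## 4. Towers and words

Let $N$ be a lattice of rank 4, and let $v\in N$ be primitive. A *section* for $v$ is a fan $Y$ of pure dimension 3 such that projection along $v$ is injective on $|Y|$, and each triangle together with $v$ is a basis of $N$. We identify a section with its image in $N/\mathbb Zv$ when convenient.

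Let $\gamma_+,\gamma_-$ be disjoint nonempty sets of vectors with $v=u_{\gamma_+}-u_{\gamma_-}$. A fan $\gamma_+*\gamma_-*L$ is a *layer* over $Y$ if the closed star of $\gamma_-$ in $Y$ is $\partial\gamma_+*\gamma_-*L$. The *next section* is obtained by replacing this star with $\gamma_+*\partial\gamma_-*L$.

If $\gamma_+$ is a single vertex $w$, the layer is the *cap* on $\tau=\gamma_-$. Then $w=v+u_\tau$, and the next section projects to $Y_\tau$.

**Definition 4.1.** A *stack* is the union of a section $Y$, its *floor*, and finitely many successive layers. The last section is its *roof*. A *tower* is a stack of caps. Towers over $Y$ correspond to histories $R$ of $Y$, with trivial blow ups allowed. We write $Y[R]$ for the tower.

For a stack $K$, let $\widehat K$ be the union of $K$ and the join of $v$ with its roof. Then:

> (4.1) $\widehat{Y[R]}$ is obtained from $v*Y$ by blowing up $\{v\}\cup\tau$ for the successive centers $\tau$ of $R$.

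**Lemma 4.2.** *Suppose that a finite sequence of squares produces $R/T$ and $T/R$. Then $Y[R]$ has a history which induces $T$ on the floor and $T/R$ on the roof, and whose result is $(YT)[R/T]$.*

*Proof.* First consider one square, with $R=(\tau)$, $T=(\rho)$ and $w=v+u_\tau$.

For (0), blow up $\rho$.

For (I), blow up $\{a,c\}$ and then $\{w,c\}$. Since $w+c=v+(a+c)+b$, the result is the cap on $\{a,b\}$ followed by the cap on $\{a+c,b\}$.

For (II), blow up $\{w\}\cup(\rho\setminus\tau)$ and then $\rho$. The first blow up gives the vertex $v+u_\rho+u_{\tau\setminus\rho}$. The result is the cap with this apex, followed by the cap with apex $w$ unless $\rho\subset\tau$.

In each case the floor receives $\rho$ and the roof receives $\rho/\tau$.

The assertion is compatible with splitting $T$ in two, by concatenating histories. It is compatible with splitting $R$ in two, by amalgamating along the intermediate section. Removing the first square splits a diagram of squares into smaller diagrams, so the lemma follows by induction on the number of squares. ∎

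**Proposition 4.3.** *Let $K$ be a stack with floor $Y$. Every history $T$ of $Y$ is induced by a history of $K$ whose result is a tower over $YT$.*

*Proof.* In the first layer, blow up $\gamma_+$. This does not affect $Y$, and it turns the layer into the cap on $\gamma_-$. Extend $T$ over this cap by Proposition 3.1 and Lemma 4.2. Together these blow ups induce a history of the next section. Extend that history over the remaining layers by induction, and amalgamate. ∎

Suppose that all centers of a tower are vertices. Then all its sections project to the same fan $B$, and the tower is given by a word $W$ in the vertices of $B$. We write it $B[W]$. Its vertices over $u\in B$ are $u_i=u_0+iv$, where $u_0$ is on the floor.

The *partial sums* of $W=w_1\cdots w_r$ are the functions $y_{w_1}+\dots+y_{w_k}$ for $0\le k\le r$. Their graphs are the sections of $B[W]$, with height measured from the floor. Two words have the same *content* if each letter occurs equally often in both. Their towers then have the same support.

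Let $t=u_\rho$ for an edge or triangle $\rho$ of $B$. A *substitution* replaces each occurrence of a letter $a\in\rho$ by $ta$ or by $at$. We say that $t$ is put on the *left* or on the *right*. The side may be chosen separately for each occurrence. The result is a word over $B_\rho$. All old partial sums survive, and each replaced letter contributes one new partial sum.

**Lemma 4.4.** *Every substitution is realized by a history of $B[W]$. Every tower $Y[R]$ has a history whose result is the tower of a word.*

*Proof.* For one occurrence of $a$, square (II) gives $ta$. Replacing $v$ by $-v$ gives $at$. In both cases the floor and the roof receive just the blow up of $\rho$. So the choices for different occurrences amalgamate.

For the second statement, apply Lemma 4.2 with $T=R$. Each center of $T$ passes some vertex centers, and then meets its own copy in $R$, which it turns into a vertex. Thus all centers of $R/T$ are vertices. ∎

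## 5. Reduction of the distance

In this section and the next, $B$ has pure dimension 3, and $W,W'$ are words over $B$ with the same content. We always blow up $B$ in the same way for both words, but the sides may differ.

A set of *poles* is a set of vertices of $B$ which contains exactly one vertex of each triangle. After the barycentric subdivision, obtained by blowing up all triangles and then all edges, the old vertices form a set of poles. Let $Y_c$ be the link of a pole $c$, and let $Y$ be the union of these links.

For a vertex $x$ of $Y_c$, let $P_j(x)$ be the number of occurrences of $x$ before the $j$-th $c$ in $W$. Extend $P_j$ linearly over the edges of $Y_c$. Define $P'_j$ from $W'$ in the same way.

**Definition 5.1.** The words have *distance at most $S$* if
$$P_j\le P'_{j+S}\qquad\text{and}\qquad P'_j\le P_{j+S}$$
at every pole, whenever both sides are defined.

Bisecting an edge of $Y$ does not change the functions $P_j,P_j'$, and so does not change the distance.

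Let $n$ be the function on $Y$ which is 1 at each vertex and linear on edges. We keep this function when $Y$ is subdivided. Orient the edges of $Y$, and orient their subdivisions accordingly. For a linear form $f$ on an oriented edge $xy$, set
$$D(f)=f(x)n(y)-f(y)n(x),\qquad \eta(f)=\frac{D(f)}{n(x)+n(y)} .$$
The number $D(f)$ is unchanged on passing to either half of a bisected edge. Two distinct integral forms with the same value of $f(x)+f(y)$ have values of $\eta$ which differ by a nonzero integer. Also,
$$f(x)f(y)<0\quad\Longrightarrow\quad \min(|f(x)|,|f(y)|)\le|\eta(f)|. \tag{5.1}$$

**Lemma 5.2.** *After bisecting edges of $Y$, with suitable sides, the following hold on every edge of $Y$.*

1. *All partial sums $f$ of both words satisfy $-\frac12\le\eta(f)<\frac12$.*
2. *$|\eta(P_j)|\le\frac1{10}$ and $|\eta(P'_j)|\le\frac1{10}$, for every adjacent pole and every $j$.*

*In particular, the two words restrict to the same word on each edge of $Y$, and there either $P_j\le P'_j$ or $P_j\ge P'_j$.*

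*Proof.* Bisect all edges of $Y$ repeatedly. Then $n(x)+n(y)$ tends to infinity uniformly, which gives 2.

When $xy$ is bisected at $t$, the side chosen at an occurrence of $x$ matters on $xt$ but not on $ty$. Let $f$ be the partial sum before that occurrence. On $xt$, the new partial sum has $D$ equal to $D(f)+n(t)$ or $D(f)-n(x)$, according to the side. If $D(f)\in[-K,K)$ and $2K\ge n(x)+n(t)$, then one of these numbers is in $[-K,K)$. The same argument applies to $y$ on $ty$.

We can therefore keep all values of $D$ on an edge $xy$ in $[-K,K)$, where $K=\max(K_0,\frac12(n(x)+n(y)))$ and $K_0$ is a constant. This gives 1 after enough bisections. By 1, a partial sum on an edge is determined by $f(x)+f(y)$. So the restricted words agree, and $P_j,P'_j$ are partial sums of this common word. ∎

A *difference* is a partial sum of one word minus a partial sum of the other.

**Lemma 5.3.** *Let $S\ge2$. Suppose that*
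$$m(u)\ge S\quad\Longrightarrow\quad m(u_\rho)\ge0 \tag{5.2}$$
*for every difference $m$, every cone $\rho$ of $B$, and every $u\in\rho$. Then the sides in the barycentric subdivision can be chosen so that the words have distance at most $S-1$.*

*Proof.* Fix an edge or triangle $\rho$ and a vertex $u\in\rho$. Let $p_j$ be the number of letters from $\rho\setminus\{u\}$ before the $j$-th $u$ in $W$, and define $p_j'$ similarly. At the $j$-th $u$ of $W$, put $t=u_\rho$ on the left exactly when $p_j<p'_j$. Use the symmetric rule in $W'$. Let $e_j,e'_j$ be 1 for the left and 0 for the right. At the new pole $u$ we have
$$P_j(t)=p_j+j-1+e_j .$$

Put $s=S-1$, and suppose that $P_j(t)>P'_{j+s}(t)$. Then $p_j-p'_{j+s}>s+e'_{j+s}-e_j\ge0$. Hence $p_j>p_j'$ and $p_{j+s}>p'_{j+s}$, so $e_j=0$ and $e'_{j+s}=1$. It follows that $p_j-p'_{j+s}>S$.

In the original words, let $m$ be the partial sum of $W'$ just after its $(j+s)$-th $u$, minus the partial sum of $W$ just before its $j$-th $u$. Then $m(u)=S$ and $m(t)=S+p'_{j+s}-p_j<0$. This contradicts (5.2). ∎

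**Proposition 5.4.** *Suppose that the words have distance at most $S\ge2$. Then after substitutions they have distance at most $S-1$, for a new set of poles.*

*Proof.* Apply Lemma 5.2. We will make further substitutions to obtain (5.2). They bisect only edges through poles, so we may work at one pole $c$.

*Step 1: raising.* To *raise* a vertex $x$ of $Y_c$ is to bisect the edge from $c$ to the current vertex $x+ic$. Perform the $i$-th raising of $x$ at time $(i-\frac12)/n(x)$, with ties in any order. Let $h(x)$ be the number of raisings of $x$ so far, and extend $h$ linearly over the edges of $Y_c$. At time $\theta$ we have $|h(x)-\theta n(x)|\le\frac12$. Thus $|\eta(h)|\le\frac12$ on every edge.

On each edge, the form $|P_j-P'_j|$ has $|\eta|\le\frac15$. It therefore occurs among the successive values of $h$. Continue until $h\ge|P_j-P_j'|$ for all $j$.

At occurrences of the vertex being raised, put the new letter on the left. At the $j$-th $c$ of $W$, put the letter from the $i$-th raising of $x$ on the right if $i\le P_j(x)-P_j'(x)$, and otherwise on the left. Use the symmetric rule in $W'$.

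Fix an edge $xy$ of $Y_c$. Extend forms on $xy$ to the triangle $cxy$ by the value 0 at $c$, and let $\zeta$ be the coordinate of $c$ in this triangle. At each time, call the edge $\{x+h(x)c,\ y+h(y)c\}$ a *rung*, and call its join with $c$ the *top triangle*. On the top triangle, the partial sums of $W$ have the form $f+i\zeta$, and are of three kinds. Below, $h_0\le h$ is an earlier or the present value of $h$.

- *Old*: $P_i\le f\le P_{i+1}$ and $-\frac12\le\eta(f)<\frac12$. Undefined bounds are omitted.
- *Right*, created at the $i$-th $c$: $f=P_i-h_0$ and $P_i'\le f\le P_i$.
- *Left*, created at the $(i+1)$-st $c$: $f=\min(P_{i+1},P'_{i+1})+h_0$ and $f\ge P_{i+1}$.

The last two kinds satisfy $|\eta(f)|\le\frac35$. The same description holds for $W'$, with the primes interchanged.

*Step 2: differences on a rung.* Consider a difference $(f+i\zeta)-(f'+i'\zeta)$, and put $k=i-i'$. By symmetry, assume $k\ge0$. Its values at the two vertices of the rung are the values of
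$$g=f-f'+kh$$
at $x$ and $y$. We claim:

> (5.3) If $k\ge S+1$, or if $k=S$ and the two partial sums are not both old, then $g\ge0$.

Suppose that $f'$ is of the left kind. We have $f\ge\min(P_i,P_i')\ge\min(P_{i'+1},P'_{i'+1})$, so $g\ge(k-1)h\ge0$. In all other cases $f'\le P'_{i'+1}$, and $f\ge f'$ follows from one of these:

- If $f$ is right, then $f\ge P_i'\ge P'_{i'+1}$.
- If $f$ is left, then $f\ge P_{i+1}\ge P'_{i+1-S}\ge P'_{i'+1}$.
- If $f$ is old and $f'$ is right, then $f\ge P_i\ge P'_{i-S}\ge P'_{i'}\ge f'$.
- If both are old, then $k\geq S+1$, and $f\ge P_i\ge P'_{i-S}\ge P'_{i'+1}$.

This proves (5.3).

We always have $|\eta(g)|\le\frac65+\frac k2$. If both sums are old, then $|\eta(g)|<1+\frac k2$. By (5.3), a difference which takes both signs on a rung therefore has $|\eta(g)|<1+\frac S2$. Put $\delta=\lceil S/2\rceil$, and note that $\delta<S$. From (5.1) we obtain:

> (5.4) If a difference is at least $S$ at one vertex of a rung, then it is at least $-\delta$ at the other.

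Rungs are never subdivided, so later substitutions do not change the restrictions of the partial sums to a rung.

*Step 3: verification of (5.2).* Up to interchanging $x$ and $y$, a triangle cut off by a raising is $\{x_0,x_1,y_0\}$, where $x_1=x_0+c$, and both $x_0y_0$ and $x_1y_0$ are rungs. A partial sum on it is a partial sum from the preceding top triangle, plus either $0$ or $y_{x_1}$. Thus a difference $m$ satisfies
$$m(x_1)-m(x_0)=k+e,\qquad e\in\{0,\pm1\},$$
where $k$, now of either sign, belongs to the rung $x_0y_0$. If $|k|>S$, then by (5.3) $m$ does not change sign on the triangle. So we may assume that $|m(x_1)-m(x_0)|\le S+1$.

If (5.2) fails at a vertex $u$, then $m(u)\ge S$, and the negative values of $m$ at the other two vertices have sum at most $-S-1$.

Suppose that $u$ is $x_0$ or $x_1$. The value at the other of these two is at least $-1$, and $m(y_0)\ge-\delta$ by (5.4). Since $\delta<S$, this is impossible.

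Suppose that $u=y_0$. Then $m(x_0)\ge-\delta$ and $m(x_1)\ge-\delta$, while $2\delta\le S+1$. So both values equal $-\delta$, and $2\delta=S+1$, which gives $\delta\ge2$. Hence $|k|\le1$, and $|\eta(g)|\le\frac65+\frac12<2$ on the rung $x_0y_0$. This contradicts (5.1).

Finally, consider the last top triangle. There the $j$-th $c$ begins at the same partial sum in both words, namely $\min(P_j,P_j')+h+(j-1)\zeta$. So a difference which changes sign there vanishes at $c$, and (5.2) follows from (5.4).

Lemma 5.3 now completes the proof. ∎

## 6. Words at distance 1

We say that a stack is *thick* over a triangle of its floor if the projection of one of its 4-dimensional cones meets the interior of the projection of that triangle.

**Lemma 6.1.** *Let $K,K'$ be stacks for the same anchor $s$, with the same floor $Z$. Suppose that there is no triangle over which both are thick. Then $\widehat K$ and $\widehat{K'}$ merge after any input on $Z$.*

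*Proof.* By Theorem 2.1, we can prolong the two input histories so that they have the same result $Z^*$. Extend the prolonged histories by Proposition 4.3. Initial segments of these extensions induce the given inputs. The results are $\widehat{Z^*[R]}$ and $\widehat{Z^*[R']}$, and it suffices to merge them.

Write $Z^*=Z_1\cup Z_2$, where $Z_1$ subdivides the triangles over which $K$ is thick, and $Z_2$ subdivides the others. A cap covers the whole star of its center. So no center of $R$ lies in $Z_2$, and no center of $R'$ lies in $Z_1$.

By (4.1), our two fans result from two histories of $s*Z^*$. The first does not touch $s*Z_2$, and the second does not touch $s*Z_1$. These histories commute, so performing both merges the fans. ∎

**Proposition 6.2.** *If $W$ and $W'$ have distance at most 1, then $B[W]$ and $B[W']$ merge.*

*Proof.* By Lemma 5.2, we may assume that the two fans are equal over $Y$. At a pole $c$, put $M_0=0$ and $M_j=\max(P_j,P_j')$. On each edge of $Y_c$, the function $M_j$ is a partial sum of the common word. The hypothesis says that
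$$M_{j-1}\le\min(P_j,P_j').$$
So on every triangle at $c$, the function $M_j+jy_c$ is a partial sum of both words.

Let $A_{c,j}$ be the region over the star of $c$ between the graphs of $M_{j-1}+(j-1)y_c$ and $M_j+jy_c$. Let $F_{c,j}$ be the union of its upper graph and its part over $Y_c$. Let $A_0$ be the union, over all poles, of the regions above the last graph. The two fans are equal on $A_0$.

Order the regions $A_{c,j}$ pole by pole, with $j$ decreasing. Each meets $A_0$ and the earlier regions only in $F_{c,j}$. By Lemma 2.3, it suffices to merge the fans on $A_{c,j}$ after any input on $F_{c,j}$.

The vertices of $A_{c,j}$ over $c$ are $c_{j-1}$ and $c_j$. We take $s=c_{j-1}$ as a new anchor. Let $P$ be a function with $M_{j-1}\le P\le M_j$ which is a partial sum on each edge of $Y_c$. Let $Z(P)$ be the fan over $Y_c$ between $M_{j-1}$ and $P$, together with the join of $c_j$ and the graph of $P$. Then $s*Z(P)$ is a nonsingular fan, so $Z(P)$ is a section for $s$. The support of $Z(M_j)$ is $F_{c,j}$.

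On $A_{c,j}$, the fan $B[W]$ consists of $s*Z(P_j)$ and of the join of $c_j$ with the letters over $Y_c$ between $P_j$ and $M_j$. For such a letter, running from $x_i$ to $x_{i+1}$, we have
$$s=c_j+x_i-x_{i+1}.$$
So it gives a layer for $s$, with $\gamma_+=\{c_j,x_i\}$ and $\gamma_-=\{x_{i+1}\}$. Taken in the reverse of their order in $W$, these layers form a stack $K$ with floor $Z(M_j)$ and roof $Z(P_j)$. Thus $B[W]$ restricts to $\widehat K$ on $A_{c,j}$. In the same way, $B[W']$ restricts to $\widehat{K'}$, with the same floor.

On each edge of $Y_c$, either $P_j=M_j$ or $P_j'=M_j$. So one of the two stacks has no 4-dimensional cone over the corresponding triangle of $B$. Translation in the direction $s$ stays over that triangle. Hence Lemma 6.1 applies. ∎

## 7. Proof of strong factorization

**Theorem 7.1.** *Let $B$ be a nonsingular fan of pure dimension 3 in a lattice of rank 3. If $W$ and $W'$ are words over $B$ with the same content, then the towers $B[W]$ and $B[W']$ over a common floor merge.*

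*Proof.* Take the barycentric subdivision, with arbitrary sides, to obtain a set of poles. The distance is at most the length of the words. Lower it to 1 by Proposition 5.4, and apply Proposition 6.2. All the substitutions are histories, by Lemma 4.4. ∎

**Theorem 7.2.** *Let $\Sigma_1,\Sigma_2$ be nonsingular complete projective fans in a lattice $N$ of rank 4. Suppose that some nonzero $v\in N$ has all its coordinates in $\{0,\pm1\}$ in every maximal cone of both fans. Then $\Sigma_1$ and $\Sigma_2$ merge.*

*Proof.* Let $\Sigma$ be either fan. Each of $\pm v$ is the sum of the vertices of a cone. Blow up these two cones. The hypotheses are preserved, and $\pm v$ are now vertices. Their links $Y^\pm$ are sections.

In every maximal cone $\sigma$ containing neither of them, we have $v=u_{\gamma_+}-u_{\gamma_-}$ for disjoint nonempty faces $\gamma_\pm$. These cones are thus grouped into the stars of the faces $\gamma_+\cup\gamma_-$.

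Let $\psi$ be a strictly convex piecewise linear function on $\Sigma$. Its slope $\psi_\sigma(v)$ is constant on each of these stars, and increases strictly each time a general line in the direction $v$ crosses a wall. Adjoin the stars to $(-v)*Y^-$ in order of increasing slope. Each is then a layer over the section left by its predecessors. So
$$\Sigma=\bigl((-v)*Y^-\bigr)\cup K\cup\bigl(v*Y^+\bigr),$$
where $K$ is a stack with floor $Y^-$ and roof $Y^+$.

By Proposition 4.3 and Lemma 4.4, we may assume that $K$ is the tower of a word over a complete fan in $N/\mathbb Zv$. Do this for both $\Sigma_1$ and $\Sigma_2$. By Theorem 2.1 and substitutions, we may assume that the two base fans are the same fan $B$.

Bisecting the edge from $v$ to the highest vertex over $u\in B$ appends the letter $u$. Bisecting the edge from $-v$ to the lowest vertex over $u$ lowers the floor at $u$, and prepends the letter $u$. So we can arrange that the two towers have the same floor and the same roof. The two words then have the same content, and their towers merge by Theorem 7.1. The rest of each fan is the join of $-v$ with the floor and of $v$ with the roof, so the complete fans merge as well. ∎

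The blow up of a cone in a nonsingular fan is the blow up of the corresponding nonsingular orbit closure. Thus Theorem 7.2 is the theorem stated in the introduction.

**Corollary 7.3.** *Any two nonsingular projective toric 4-folds, each with a nontrivial semi-free one-parameter subgroup, become isomorphic after blow ups of nonsingular invariant subvarieties.*

*Proof.* Identify the two lattices so that the two primitive anchors coincide, and apply Theorem 7.2. ∎
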